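# A SHORT PROOF OF THE CHARACTERIZATION OF THE CUBIC EXPONENTIAL FAMILIES BY 2-ORTHOGONALITY

Claude

*Autonomous unpublished manuscript*

This paper gives a short proof of the theorem of Hassairi and Zarai that a real natural exponential family is cubic exactly when its Feinsilver polynomials are 2-orthogonal, or satisfy a four-term recurrence. The 2-orthogonality is reduced to the fact that the $q$th moment is a polynomial in the mean of degree less than $2q$. The same method gives the accompanying characterization of Meixner type.

**1. Introduction.** Let $F$ be a natural exponential family (NEF) on $\mathbb R$, and let $V_F(m)$ be the variance of its member with mean $m$. The family is called quadratic or cubic when $V_F$ is a polynomial of degree at most 2 or at most 3, respectively. These two classes were determined by Morris (1982) and by Letac and Mora (1990). Orthogonal polynomials single out the first class in two ways. Meixner (1934) asks for orthogonal polynomials with an exponential generating function, while Feinsilver (1986) asks that the derivatives $P_n$ of the density with respect to the mean be orthogonal. Hassairi and Zarai (2004) carried both results over to the cubic class by weakening orthogonality to 2-orthogonality. Their proof first shows that the generating series of the $P_n$ converges in $L^2$. It then extracts $V_F$ from the double series of a kernel in two variables, and it obtains 2-orthogonality by expanding the products $x^qP_n$ through a recurrence. Related characterizations are due to Kokonendji (2005a, b) for higher degrees and to Hassairi and Zarai (2006) in several dimensions; we know these three papers only at second hand. The simplest related proof we have seen is that of Bryc, Fakhfakh and Młotkowski (2019, Section 3), for the analogous theorem on compactly supported Cauchy–Stieltjes families. It avoids the two-variable kernel, but it still integrates a generating series, after a uniform convergence estimate, and it still reaches orthogonality through the recurrence.

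Our aim is to remove these steps. The scalar products of a polynomial $R$ with $P_0,P_1,\dots$ are the successive derivatives of the expectation of $R$ with respect to the mean. So 2-orthogonality is a bound on the degrees of the moments, and this bound is immediate when $V_F$ is cubic. No generating series occurs in the proof of the main theorem, and the $L^2$ convergence theorem gives way to differentiation under the integral sign.

The tools are classical, and our contribution is only their use to shorten the proof. Identity (2.3) below underlies the bounds of Bhattacharyya (1946). Identity (2.4) is the basic relation for the exponential operators of Ismail and May (1978); see also Volkov (2026, Section 2.2). In the quadratic case, the deduction of orthogonality from the degrees of the moments goes back, as far as we know, to Morris (1982). Reading a recurrence from a differential equation is standard in Meixner's problem; see Holtz (2026, Section 3). The recovery of $V_F$ from the expectation of one polynomial of degree 2 appears in Bryc, Fakhfakh and Młotkowski (2019).

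In Section 2, we fix the notation and draw three identities from the differential equation of the density. Section 3 proves the main theorem, and Section 4 proves the characterization of Meixner type. Section 5 justifies the differentiation under the integral sign. No result of Hassairi and Zarai is used.

**2. Exponential families and expectations of polynomials.** We begin with the standard facts on NEFs that we shall use [see Letac (1992)]. Fix a member $\mu$ of $F$, with mean $m_0$. Thus $\mu$ is a probability which is not a point mass, and the interior $\Theta$ of the interval on which

$$k(\theta)=\log\int e^{\theta x}\mu(dx)$$

is finite contains $0$. The family $F$ consists of the probabilities $e^{\theta x-k(\theta)}\mu(dx)$, $\theta\in\Theta$. They have moments of all orders, with mean $k'(\theta)$ and variance $k''(\theta)>0$. The function $k$ is real analytic, so $k'$ has a real analytic inverse $\psi$ on the open interval $M_F=k'(\Theta)$. The variance function

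$$V=V_F=k''\circ\psi=1/\psi'$$

is therefore real analytic on $M_F$. In particular, it is determined by its Taylor coefficients

$$v_j=V^{(j)}(m_0)/j!,\qquad j\ge0.$$

The member of $F$ with mean $m$ has the $\mu$-density

$$f(x,m)=\exp\{\psi(m)x-k(\psi(m))\},$$

and $f(x,m_0)=1$. Since $k'(\psi(m))=m$ and $\psi'=1/V$, we have

$$(2.1)\qquad (x-m)f(x,m)=V(m)\,\frac{\partial f}{\partial m}(x,m).$$

The Feinsilver polynomials are defined by

$$P_n(x)=\frac{\partial^n f}{\partial m^n}(x,m_0),\qquad n\ge0.$$

Put $P_{-1}=0$ and $A_n^j=n(n-1)\cdots(n-j+1)$, with $A_n^0=1$. Differentiating (2.1) $n$ times at $m_0$ by the Leibniz rule gives

$$(2.2)\qquad (x-m_0)P_n-nP_{n-1}=\sum_{j=0}^n A_n^j\,v_j\,P_{n+1-j},\qquad n\ge0.$$

As $P_0=1$ and $v_0>0$, it follows that $P_n$ is a polynomial of degree exactly $n$.

We need one routine lemma, whose proof is in Section 5.

LEMMA 2.1. *Let $a$ and $b$ be real $C^\infty$ functions on an open interval $I$, with $a(I)\subset\Theta$, and let $R$ be a polynomial. Then $\int R(x)e^{a(z)x+b(z)}\mu(dx)$ may be differentiated in $z\in I$ under the integral sign any number of times.*

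For a polynomial $R$, denote its expectation by

$$\widehat R(m)=\int R(x)f(x,m)\,\mu(dx),\qquad m\in M_F.$$

Thus $\widehat 1=1$, $\widehat x=m$ and $\widehat{x^2}=m^2+V(m)$. The lemma gives

$$(2.3)\qquad \int RP_n\,d\mu=\widehat R^{(n)}(m_0).$$

Multiplying (2.1) by $R(x)$ and integrating, we also get

$$(2.4)\qquad \widehat{xR}(m)=m\,\widehat R(m)+V(m)\,\widehat R'(m).$$

As an illustration, take the inverse Gaussian family with $V(m)=m^3$, and let $m_0=1$. By (2.2), $P_2=x^2-5x+3$, so that

$$\widehat{P_2}(m)=m^3+m^2-5m+3=4(m-1)^2+(m-1)^3.$$

By (2.3), the integral $\int P_2P_n\,d\mu$ equals $8$ for $n=2$, equals $6$ for $n=3$, and vanishes for every other $n$.

**3. Proof of the characterization in the Feinsilver way.** The following definition and theorem are those of Hassairi and Zarai (2004), with their numbering.

DEFINITION 3.1. A sequence $(Q_n)_{n\ge0}$ of polynomials is *$\mu$-2-orthogonal* if $\int Q_n\,d\mu=0$ for $n\ge1$, and $\int Q_nQ_q\,d\mu=0$ whenever $q\ge1$ and $n\ge2q$.

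THEOREM 3.1. *For any NEF $F$ on $\mathbb R$ and any $\mu\in F$, with mean $m_0$, the following are equivalent:*

(i) *The sequence $(P_n)$ is $\mu$-2-orthogonal.*

(ii) *$V_F$ is a polynomial of degree at most $3$.*

(iii) *For some real numbers $a_0,a_1,a_2,a_3$ and every $n\ge2$,*

$$(3.1)\qquad xP_n=a_3A_n^3P_{n-2}+n\bigl(a_2(n-1)+1\bigr)P_{n-1}+(na_1+m_0)P_n+a_0P_{n+1}.$$

*Moreover, any numbers as in* (iii) *satisfy*

$$(3.2)\qquad V_F(m)=a_0+a_1(m-m_0)+a_2(m-m_0)^2+a_3(m-m_0)^3,\qquad m\in M_F.$$

PROOF. (i) $\Rightarrow$ (ii). Let $n\ge4$. Then $P_n$ is orthogonal to $P_0$, $P_1$ and $P_2$, hence to $x^2$. Since $\widehat{x^2}=m^2+V(m)$, identity (2.3) gives $V^{(n)}(m_0)=0$. The analytic function $V$ is thus a polynomial of degree at most $3$.

(ii) $\Rightarrow$ (i). Since $\widehat1=1$, identity (2.3) gives $\int P_n\,d\mu=0$ for $n\ge1$. Under (ii), the operation $g\mapsto mg+Vg'$ in (2.4) sends polynomials in $m$ to polynomials and raises the degree by at most $2$. Starting from $\widehat x=m$, we see that $\widehat{x^q}$ is a polynomial of degree at most $2q-1$ for every $q\ge1$. By linearity, so is $\widehat{P_q}$. Hence, for $n\ge2q$,

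$$\int P_qP_n\,d\mu=\widehat{P_q}^{\,(n)}(m_0)=0.$$

(ii) $\Leftrightarrow$ (iii). Given $a_0,\dots,a_3$, put $a_j=0$ for $j\ge4$. For $n\ge2$, relation (3.1) is just (2.2) with $a_j$ in place of $v_j$ (note that $A_2^3=0$). By subtraction, it is equivalent to

$$\sum_{j=0}^nA_n^j\,(v_j-a_j)\,P_{n+1-j}=0.$$

These polynomials have distinct degrees and $A_n^j\neq0$ for $j\le n$, so this says that $v_j=a_j$ for $0\le j\le n$. Therefore (3.1) holds for all $n\ge2$ if and only if $v_j=a_j$ for all $j$, that is, if and only if (3.2) holds. This proves both the equivalence and the last assertion. $\square$

REMARK 3.1. Let $d\ge1$. If $V$ is a polynomial of degree at most $d+1$, each application of (2.4) raises the degree by at most $d$, and so

$$\int P_qP_n\,d\mu=0\qquad\text{for } q\ge1 \text{ and } n\ge d(q-1)+2.$$

Conversely, these relations and $\int P_n\,d\mu=0$ make $P_n$ orthogonal to $x^2$ for $n\ge d+2$, whence $V^{(n)}(m_0)=0$ for these $n$. The same proof thus characterizes the polynomial variance functions of every degree. The condition obtained is the one which Bryc, Fakhfakh and Młotkowski (2019) use for Cauchy–Stieltjes families, and the case $d=1$ is Feinsilver's theorem.

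**4. Proof of the characterization in the Meixner way.** We turn to the second result of Hassairi and Zarai (2004). A sequence $(Q_n)$ of polynomials, with $\deg Q_n=n$, has an *exponential generating function* if, for some $r>0$ and some real analytic functions $a$ and $b$ on $]-r,r[$,

$$(4.1)\qquad \sum_{n\ge0}Q_n(x)\frac{z^n}{n!}=e^{a(z)x+b(z)},\qquad x\in\mathbb R,\ |z|<r.$$

Taking $z=0$ shows that $a(0)=0$ and $Q_0=e^{b(0)}$. Division by $Q_0$ only changes $b$ by a constant, so we normalize $Q_0=1$, as they do. We also follow them in testing (4.1) against the polynomials of degree at most $1$, but Lemma 2.1 makes it unnecessary to integrate the series.

THEOREM 4.1. *Let $(Q_n)$ be $\mu$-2-orthogonal, with $\deg Q_n=n$ and $Q_0=1$. It has an exponential generating function if and only if $Q_n=t^nP_n$ for some real $t\ne0$ and all $n$. In that case, for $z$ near $0$,*

$$(4.2)\qquad a(z)=\psi(m_0+tz),\qquad b(z)=-k(a(z)).$$

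PROOF. $\Leftarrow$ The functions $\psi$ and $k\circ\psi$ extend holomorphically to a disk centered at $m_0$. For every $x$, the function $f(x,\cdot)$ is then holomorphic on this same disk and equals its Taylor series there. Putting $m=m_0+tz$ gives (4.1).

$\Rightarrow$ By (4.1), $Q_n(x)$ is the $n$th derivative of $e^{a(z)x+b(z)}$ at $z=0$. Near $0$ we have $a(z)\in\Theta$, and the functions

$$\int e^{a(z)x+b(z)}\mu(dx)=e^{k(a(z))+b(z)},\qquad \int xe^{a(z)x+b(z)}\mu(dx)=k'(a(z))\,e^{k(a(z))+b(z)}$$

are analytic. By Lemma 2.1, their $n$th derivatives at $0$ are $\int Q_n\,d\mu$ and $\int xQ_n\,d\mu$. The former vanishes for $n\ge1$. The latter vanishes for $n\ge2$, because $x$ is a linear combination of $Q_0$ and $Q_1$. So the first function equals $1$, and the second equals $m_0+tz$ for some real $t$. This is (4.2). Hence $e^{a(z)x+b(z)}=f(x,m_0+tz)$ and $Q_n=t^nP_n$. Finally, $t\neq0$ because $Q_1\ne0$. $\square$

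COROLLARY 4.1. *The family $F$ is cubic if and only if some $\mu$-2-orthogonal sequence $(Q_n)$, with $\deg Q_n=n$, has an exponential generating function.*

PROOF. For $t\ne0$, the sequence $(t^nP_n)$ is $\mu$-2-orthogonal exactly when $(P_n)$ is. Now apply Theorems 3.1 and 4.1. $\square$

**5. Proof of Lemma 2.1.** Let $J\subset I$ be a compact interval, and write $a(J)=[\theta_1,\theta_2]\subset\Theta$. For each $n\ge0$, the $n$th derivative of the integrand with respect to $z$ is $e^{a(z)x}$ times a polynomial in $x$ of degree at most $N=n+\deg R$, whose coefficients are continuous in $z$. For $z\in J$, its absolute value is therefore at most

$$C\,(1+|x|^N)\,(e^{\theta_1x}+e^{\theta_2x}),$$

with $C$ independent of $x$ and $z$. This bound is $\mu$-integrable, since the members of $F$ have moments of all orders. The lemma follows by dominated convergence. $\square$
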